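\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\glSurv}{\mathrm{glSurv}}
\newcommand{\locSurv}{\mathrm{locSurv}}
\DeclareMathOperator{\dist}{dist}

\title{\bf Fisher--KPP equations above the dimension threshold:
generic uniqueness and global dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

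\begin{document}
\maketitle

\begin{abstract}
We study self-adjoint Fisher--KPP equations with heterogeneous coefficients and Dirichlet
conditions on an arbitrary domain of $\R^d$. Rossi and Tough showed that, for the logistic
reaction, positive steady states are unique when $d\le6$, while uniqueness and long-time
convergence can both fail when $d\ge7$. We describe the situation in every dimension.
Uniqueness fails exactly when the minimal steady state jumps as the growth rate varies.
It therefore holds for all but countably many growth rates, which proves the
Berestycki--Graham conjecture for all but countably many dilations of any domain. When $d\ge7$,
every bounded countable set is the set of exceptions for some logistic equation. We also find
the sharp size of the gap between the extremal steady states: adding $(d-6)_+^2/(4|x|^2)$ to the
growth rate lifts the minimal one above the former maximal one. For the evolution equation we
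prove a bound of order $t^{-1}\log t$ on the time derivative. It follows that every entire
solution is either stationary or increases from $0$ to the minimal positive steady state, and that
every solution of the Cauchy problem approaches the set of steady states. For branching Brownian
motion, the probability of surviving globally but not locally is identified as the jump of the
local survival probability.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A population that diffuses and competes with itself is expected to settle to a single
equilibrium. In an unbounded habitat this can be false. We determine how often it is false,
by how much, and what the dynamics look like when it is.

We consider the Dirichlet problem
\begin{equation}\label{S}
Lu+f(x,u)=0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,
\end{equation}
where $Lu:=\partial_i(a_{ij}(x)\partial_ju)$, and the evolution equation
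\begin{equation}\label{P}
\partial_t\eta=L\eta+f(x,\eta)\ \text{ in }D,\qquad \eta=0\ \text{ on }\partial D.
\end{equation}
Nothing is assumed about $\partial D$. The meaning of the boundary condition is given in
Section~\ref{sec:bc}. Solutions of \eqref{S} are called \emph{steady states}.

Berestycki and Graham \cite{BG} conjectured that, for a homogeneous reaction with $f(s)/s$
strictly decreasing, there is at most one positive bounded steady state, and none in the critical
case. Rossi and Tough \cite{RT} proved both statements for the logistic reaction when $d\le6$, and
gave counterexamples when $d\ge7$. They also constructed solutions of \eqref{P} that do not converge.
They asked for a sharper characterisation of uniqueness above the threshold
\cite[Question 4.6]{RT}.

The following hypotheses are in force throughout.

\begin{assum}\label{A}
The set $D\subseteq\R^d$ is non-empty, open and connected. The matrix field $A=(a_{ij})$ is
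symmetric, of class $C^1$ in $D$, and satisfies $\Lambda^{-1}I\le A\le\Lambda I$.
The reaction $f:D\times[0,1]\to\R$ is measurable in $x$ and $K$-Lipschitz in $s$. It satisfies
$f(x,0)=0$, $f(x,1)\le0$, and
\begin{equation}\label{KPP}
s\mapsto g(x,s):=f(x,s)/s\quad\text{is non-increasing on }(0,1].
\end{equation}
\end{assum}

We put $g(x,0):=\lim_{s\downarrow0}g(x,s)$. For $s>1$ we put $g(x,s):=g(x,1)$ and
$f(x,s):=sg(x,s)$. Thus $|g|\le K$. We write $|p|_A^2:=p\cdot Ap$.

\begin{rmk}\label{rmk:norm}
All solutions are understood to take values in $[0,1]$. This is only a normalisation.
For $f(x,s)=c(x)s-s^{1+\ell}$ with $c$ bounded, for instance, the bounded non-negative steady states
have a common upper bound. Dividing the unknown by a large constant brings the equation into the
above form. We apply our results to such equations without further comment.
\end{rmk}

The generalised principal eigenvalue of the linearisation at $0$ is
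\[
\lambda=\lambda(f):=\inf\Big\{\int_D|\nabla\phi|_A^2-g(x,0)\phi^2\ :\
\phi\in C_c^\infty(D),\ \|\phi\|_{L^2}=1\Big\}.
\]
There is always a maximal steady state $\ou=\ou[f]$, possibly $0$. If $\lambda<0$, there is a minimal
positive steady state $\uu=\uu[f]$; see Lemma~\ref{lem:ext}. If $\lambda\ge0$, we set $\uu:=0$.

\begin{defin}
The reaction $f$ is \emph{regular} if $\uu=\ou$, and \emph{exceptional} otherwise.
\end{defin}

Regularity thus means that there is exactly one positive steady state if $\lambda<0$, and none if
$\lambda\ge0$. It combines the two conjectures of \cite{BG}.

\subsection{Uniqueness of steady states in every dimension}

We write $f_1\prec f_2$ if, for every $k>1$,
\begin{equation}\label{prec}
\inf\big\{g_2(x,s)-g_1(x,ks)\ :\ x\in D,\ 0\le s\le1/k\big\}>0.
\end{equation}

\begin{theo}\label{thm:generic}
Let $d\ge1$. If $f_1\prec f_2$, then $\ou[f_1]\le\uu[f_2]$.

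Let $(f_\mu)$ be a family of reactions indexed by an open interval, with a common Lipschitz
constant. Suppose that $g_\mu(x,s)$ is continuous in $\mu$ for each $(x,s)\in D\times[0,1]$, and that
$f_\mu\prec f_{\mu'}$ whenever $\mu<\mu'$. Write $\ou_\mu$ and $\uu_\mu$ for the extremal states, and
fix $x_0\in D$. Then:
\begin{enumerate}
\item[(i)] $\ou_\mu=\lim_{\mu'\downarrow\mu}\uu_{\mu'}$ and
$\uu_\mu=\lim_{\mu'\uparrow\mu}\ou_{\mu'}$;
\item[(ii)] $f_\mu$ is regular if and only if $\mu'\mapsto\uu_{\mu'}(x_0)$ is continuous at $\mu$;
\item[(iii)] $f_\mu$ is regular for all but countably many $\mu$.
\end{enumerate}
\end{theo}

\begin{example}
The theorem applies to $f_\mu(x,s)=(c(x)+\mu)s-s^{1+\ell}$, for any bounded $c$ and $\ell>0$.
It also applies to $f_\mu=\mu f(s)$, $\mu>0$, when $f$ is homogeneous and positive on $(0,1)$. In that
case the infimum in \eqref{prec} for the pair $f_\mu,f_{\mu'}$ is at least $(\mu'-\mu)g(1/k)$.
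In both examples one works on bounded intervals of $\mu$.
\end{example}

Dilating the domain by $t$ amounts to replacing $f$ by $t^2f$. This gives the following.

\begin{cor}\label{cor:BG}
Let $f$ be a homogeneous reaction which is positive on $(0,1)$, and let $D\subseteq\R^d$ be any domain.
For all but countably many $t>0$, the Dirichlet problem for $\Delta u+f(u)=0$ in $tD$ has at most one
positive solution.
\end{cor}

No concavity of $f$ is needed, and $f(s)/s$ need not be strictly decreasing.
In the generality of Theorem~\ref{thm:generic}, countability is the right conclusion.

\begin{theo}\label{thm:sets}
Let $d\ge7$ and let $\mathcal E\subset\R$ be bounded and at most countable. There are a domain
$D\subset\R^d$ and a bounded $c\in C^\infty(D)$ such that
\begin{equation}\label{logistic}
\Delta u+(c(x)+\mu)u-u^2=0\ \text{ in }D,\qquad u=0\ \text{ on }\partial D,
\end{equation}
has more than one positive bounded solution for $\mu\in\mathcal E$, and is regular for
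$\mu\notin\mathcal E$.
\end{theo}

For example, uniqueness can fail at every rational point of $[0,1]$ and hold at every irrational one.
Our construction uses the potential $c$. We do not determine which countable sets occur in
Corollary~\ref{cor:BG}.

The first statement of Theorem~\ref{thm:generic} asks for a uniform increase of the growth rate.
An increase which decays at infinity suffices, and we can identify the smallest one of Hardy type.
Assume that for some $\ell>0$ the following holds: for each $k>1$ there is $\sigma>0$ with
\begin{equation}\label{gap}
g_1(x,s/k)-g_1(x,s)\ge\sigma s^\ell\qquad\text{for }x\in D,\ s\in[0,1].
\end{equation}
This is true for $f_1=c(x)s-s^{1+\ell}$. Set
\[
\nu:=\Big(\frac{d-2}2-\frac2\ell\Big)_+,\qquad\text{so that }\
\nu^2=\frac{(d-6)_+^2}4\ \text{ when }\ell=1.
\]

\begin{theo}\label{thm:hardy}
Suppose that $f_1$ satisfies \eqref{gap}, that $g_2\ge g_1$, and that
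\[
g_2(x,s)\ge g_1(x,s)+\frac{\Lambda\nu^2}{|x|^2}\qquad
\text{for all }s\in[0,1]\text{ and all large }|x|.
\]
Then $\ou[f_1]\le\uu[f_2]$. If $L=\Delta$ and $\nu>0$, the constant $\nu^2$ cannot be lowered.
\end{theo}

\begin{rmk}
\begin{enumerate}
\item If $d\le2+4/\ell$, then $\nu=0$ and we may take $f_2=f_1$. This recovers the uniqueness theorem of
\cite{RT}: the threshold dimension is the last one in which the constant $\nu^2$ vanishes.
\item In \cite[Theorem 4.1]{RT}, multiplicity occurs for the potentials $\gamma|x|^{-2}$ with $\gamma$ in
an interval of length $\nu^2$. By Theorem~\ref{thm:hardy}, no domain or potential does worse.
\item The case $\uu[f_2]=0$ is a linear test for non-existence in high dimension. Let $W\ge0$ be bounded and
equal to $(d-6)_+^2/(4|x|^2)$ near infinity. If $-\Delta-c-W\ge0$ in $D$, then $\Delta u+cu-u^2=0$ has no
positive bounded Dirichlet solution.
\end{enumerate}
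\end{rmk}

\subsection{Long-time behaviour of reaction-diffusion equations}

When $f$ is exceptional, the comparison principle only confines solutions of \eqref{P} between $\uu$ and
$\ou$ at large times. It says nothing about their motion in that range. The next estimate does.

\begin{theo}\label{thm:LY}
There is a constant $C=C(d,\Lambda,K)$ such that every solution of \eqref{P} on $t>0$ with initial datum
$\eta_0\not\equiv0$ satisfies
\begin{equation}\label{lower}
\partial_t\eta\ge-\frac Ct\,\eta\log\frac t\eta\qquad\text{in }[2,\infty)\times D.
\end{equation}
If $\eta_0\ge\uu$, which is automatic when $\lambda\ge0$, then also
\begin{equation}\label{upper}
\partial_t\eta\le\frac Ct\,\eta\log\frac t\eta\qquad\text{in }[2,\infty)\times D.
\end{equation}
\end{theo}

Since $\eta\le1$, the right-hand sides are $O(t^{-1}\log t)$ uniformly in $x$. An \emph{entire solution}
is a solution of \eqref{P} defined for all $t\in\R$.

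\begin{theo}\label{thm:entire}
Let $d\ge1$. Every entire solution $\eta$ is of one of the following two types:
\begin{enumerate}
\item[(a)] $\eta$ is a steady state;
\item[(b)] $\partial_t\eta>0$ in $\R\times D$, and, locally uniformly in $D$,
\[
\lim_{t\to-\infty}\eta(t,\cdot)=0,\qquad\lim_{t\to+\infty}\eta(t,\cdot)=\uu.
\]
\end{enumerate}
Solutions of type (b) exist if and only if $\lambda<0$.
\end{theo}

In particular, however many positive steady states there are, no orbit connects two of them. No
non-constant entire orbit reaches a non-minimal one. There are no time-periodic solutions other than steady
states.

\begin{cor}\label{cor:quasi}
Let $\eta$ solve \eqref{P} on $t>0$, with $\eta_0\not\equiv0$. Then $\partial_t\eta\to0$ locally uniformly
in $D$ as $t\to\infty$. Every locally uniform limit point of $\eta(t,\cdot)$ is a steady state between $\uu$
and $\ou$. For a family as in Theorem~\ref{thm:generic}, there is a countable set of parameters outside of
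which all such solutions converge to $\uu_\mu$.
\end{cor}

The non-convergent solutions of \cite{RT} therefore show the only way in which convergence can fail:
the solution drifts, more and more slowly, along a continuum of steady states.

\begin{rmk}
Self-adjointness is needed for both groups of results. The equation $u''+bu'+\mu u(1-u)=0$ on $\R$ has
several positive bounded solutions for every $\mu\in(0,b^2/4]$. A travelling wave, viewed from a frame that
moves faster than it does, is an entire solution which decreases in time.
\end{rmk}

\subsection{Overview of the literature}

Uniqueness on bounded domains goes back to Rabinowitz \cite{Ra}. On unbounded domains, Berestycki, Hamel
and Rossi \cite{BHR} and Berestycki and Graham \cite{BG} proved it under spectral conditions at infinity.
For the family $\mu f(s)$, the result of \cite{BG} leaves out those $\mu$ for which $\mu f'(0)$ lies in the
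closure of the principal limit spectrum of $D$. We reduce the omitted set to a countable one, without any
regularity of $D$. The dimension threshold is due to Rossi and Tough \cite{RT}. Earlier, Pigola, Rigoli and
Setti \cite{PRS} proved non-existence theorems for logistic equations on manifolds under spectral and volume
growth assumptions.

Our energy identity belongs to the tradition of \cite{BCN}, and variants of it are used in \cite{PRS,RT}. Here
it is applied to the solutions of two different equations. When $\uu[f_2]=0$, the first statement of
Theorem~\ref{thm:generic} is essentially the equality of two generalised principal eigenvalues for
self-adjoint operators \cite{BR,MT}. Deducing countability from the jumps of a monotone function is a familiar
step in statistical mechanics; see \cite[Chapter 4]{Gr}. The barriers in Section~\ref{sec:sets} are conical
versions of those of \cite[Section 4]{RT}.

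Time monotonicity is known for fronts connecting stable states \cite{BH} and for ignition-type reactions
\cite{Zl}. Grenier and Hamel \cite{GH} proved that $\liminf_{t\to\infty}\inf_x\partial_t\eta\ge0$ for KPP
equations in $\R^d$, among other results. They assume localised initial data, a uniformly positive growth rate,
and coefficients which are locally homogeneous at infinity. For the homogeneous equation with concave $f$, Guo,
Wang and Zhou \cite{GWZ} obtain monotonicity of entire solutions from estimates of Li--Yau type \cite{LY}. A
monotonicity statement for ancient solutions of a linear one-dimensional equation appears in \cite{LXZZ}.
The upper bound \eqref{upper} and Theorem~\ref{thm:entire} address a different difficulty, namely critical
media with many steady states.

Corollary~\ref{cor:quasi} does not follow from the gradient structure of \eqref{P}. The general energy method
gives convergence to the set of equilibria only on average, and only for $d\le2$ \cite{GS}. Semilinear heat
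equations can have non-stationary limit points \cite{PY}.

The proof of Theorem~\ref{thm:LY} uses the adjoint of the linearised equation, as in Evans' method \cite{Ev}.
We pair it with the solution in an entropy, as in \cite{MiMP}. For linear equations, the conserved quantity that
we estimate is the energy of a Schr\"odinger bridge; see \cite{Co}.

\subsection{Global and local survival of branching Brownian motion}

Consider Brownian particles in $D$ with generator $\Delta$. Each particle splits in two at rate $\mu\beta(x)$,
dies at rate $\kappa(x)\ge0$, and is killed at $\partial D$. We assume that $\mu>0$, that $\beta$ and $\kappa$ are
bounded and locally H\"older continuous, and that $\inf\beta>0$. Let $\glSurv$ be the event that there are particles at
all times. Let $\locSurv$ be the event that every non-empty open subset of $D$ is visited at arbitrarily large times.

\begin{theo}\label{thm:BBM}
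Let $d\ge1$ and $x\in D$.
\begin{enumerate}
\item[(i)] We have $\Pm^\mu_x(\glSurv)=\lim_{\mu'\downarrow\mu}\Pm^{\mu'}_x(\locSurv)$, and
$\Pm^\mu_x(\glSurv\setminus\locSurv)$ is the jump at $\mu$ of $\mu'\mapsto\Pm_x^{\mu'}(\locSurv)$. It vanishes for all
but countably many $\mu$.
\item[(ii)] Replace $\kappa$ by a killing rate $\tilde\kappa\le\kappa$ such that
$\kappa-\tilde\kappa\ge(d-6)_+^2/(4|x|^2)$ near infinity. Then the local survival probability of the new process is at least
the global survival probability of the old one.
\end{enumerate}
\end{theo}

Global survival without local survival is thus the same thing as a discontinuous phase transition. It never occupies an
interval of parameters. This contrasts with branching random walks on general graphs \cite{BZ}.

\subsection*{Overview of the paper}

Section~\ref{sec:prelim} fixes the notion of solution and records an energy identity. Theorems~\ref{thm:generic} and
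\ref{thm:hardy} are proved in Section~\ref{sec:comp}, and Theorem~\ref{thm:sets} in Section~\ref{sec:sets}.
Section~\ref{sec:evol} treats the evolution equation and is independent of Sections~\ref{sec:comp} and~\ref{sec:sets},
except for the last statement of Corollary~\ref{cor:quasi}. Section~\ref{sec:BBM} deals with branching Brownian motion.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dirichlet boundary conditions on general domains}\label{sec:bc}

Let $(D_n)$ be an increasing sequence of smooth connected domains $D_n\subset\subset D$ with union $D$. The Dirichlet heat
kernel $p_t$ of $L$ in $D$ is the increasing limit of those of the $D_n$. All these kernels satisfy Aronson's bound \cite{Ar}
\begin{equation}\label{Aronson}
p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad C=C(d,\Lambda).
\end{equation}
Let $P_t$ be the associated semigroup. A solution of \eqref{P} is a $[0,1]$-valued function such that
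\begin{equation}\label{mild}
\eta(t)=P_{t-s}\eta(s)+\int_s^tP_{t-\tau}f(\cdot,\eta(\tau))\,d\tau
\end{equation}
for all times $s<t$ under consideration. A steady state is a time-independent solution.

On locally Lipschitz domains this is the usual notion. For steady states it also agrees with that of
\cite[Section 2.1]{RT}, which requires $u$ to vanish along bounded sequences on which $\xi:=(1-L)^{-1}1$ vanishes.
Indeed, \eqref{mild} gives $u=(1-L)^{-1}(u+f(\cdot,u))\le(1+K)\xi$. The converse follows from It\^o's formula, since $\xi$ tends
to $0$ along the diffusion at its exit time.

We use the following standard facts; see \cite{Lie} for the parabolic estimates.
\begin{enumerate}
\item[(P1)] The Cauchy problem is well posed, and the comparison principle holds for bounded mild or weak sub- and
supersolutions. Solutions depend continuously on $f$ in the uniform norm. The solutions in $D_n$ with datum $\eta_0|_{D_n}$
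increase to the solution in $D$.
\item[(P2)] Solutions are locally in $W^{2,1}_p$ for all $p<\infty$. Their difference quotients in time solve linear equations
with potentials bounded by $K$. Hence $\partial_t\eta$ is locally H\"older continuous and solves such an equation. These local
bounds are uniform, so a pointwise limit of solutions is attained locally uniformly, together with the time derivative. The limit
is a solution, by dominated convergence in \eqref{mild}. Two ordered steady states are equal or strictly ordered.
\item[(P3)] If $u$ is a steady state and $\chi\in W^{1,\infty}(D)$ has bounded support, then $u\chi\in H^1_0(D)$.
\end{enumerate}
For (P3), write $u=(K+1-L)^{-1}F$ with $F\ge0$ bounded. Approximate $u$ by the corresponding resolvents in $D_n$, and use
Caccioppoli's inequality.

\subsection{Extremal solutions}

The solution with initial datum $1$ decreases to a steady state $\ou$, which is maximal by comparison. The next lemma is
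classical; compare \cite[Section 2.2]{RT}.

\begin{lem}\label{lem:ext}
If $\lambda<0$, there is a positive steady state $\uu$ which lies below every positive continuous weak supersolution. Every
solution with $\eta_0\not\equiv0$ satisfies $\liminf_{t\to\infty}\eta\ge\uu$. Whatever the sign of $\lambda$,
\begin{equation}\label{Q}
Q_f(\phi):=\int_D|\nabla\phi|_A^2-g(x,\uu)\phi^2\ge0\qquad\text{for all }\phi\in H^1_0(D).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\lambda<0$. By monotone convergence, there are $n$ and $\e\in(0,1)$ such that $-L-g(x,\e)$ has a negative
principal eigenvalue in $D_n$. Let $\vp$ be the principal eigenfunction, normalised by $\max\vp=\e$ and extended by $0$. For
$0<\theta\le1$, the function $\theta\vp$ is a subsolution, strict in $D_n$. The solution starting from it therefore increases to a
positive steady state $u_\theta$.

Any positive supersolution $u$ satisfies $u\ge\vp$. Otherwise some $\theta\vp$ with $\theta<1$ would touch $u$ from below in $D_n$,
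against the strong maximum principle. Hence $u\ge u_1=:\uu$. In particular $u_\theta=\uu$ for all $\theta$. If $\eta_0\not\equiv0$, then
$\eta(1,\cdot)\ge\theta\vp$ for some $\theta$, which gives the lower limit.

Finally, $Q_f(\phi)=\int\uu^2|\nabla(\phi/\uu)|_A^2$ for $\phi\in C_c^\infty(D)$. If $\lambda\ge0$, then \eqref{Q} follows from the
definition of $\lambda$.
\end{proof}

\subsection{An energy identity for two reactions}

\begin{lem}\label{lem:energy}
Let $u=\ou[f_1]$, $v=\uu[f_2]$, $k\ge1$ and $w=(u-kv)_+$. For every $\chi\in W^{1,\infty}(D)$ with bounded support,
\begin{equation}\label{energy}
Q_{f_2}(w\chi)+\int_D\big(g_2(x,v)-g_1(x,u)\big)\,u\,w\,\chi^2=\int_Dw^2|\nabla\chi|_A^2.
\end{equation}
\end{lem}

\begin{proof}
The two equations give
\[
\big(L+g_2(x,v)\big)(u-kv)=\big(g_2(x,v)-g_1(x,u)\big)u.
\]
By (P3) we may test this with $w\chi^2$. The result follows from the identity
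$\nabla w\cdot A\nabla(w\chi^2)=|\nabla(w\chi)|_A^2-w^2|\nabla\chi|_A^2$.
\end{proof}

\section{Comparison of the extremal steady states}\label{sec:comp}

We keep the notation of Lemma~\ref{lem:energy}. To show that $u\le v$, it suffices to show that $w\equiv0$ for every $k>1$.
On $\{w>0\}$ we have $u\ge w$ and $v<u/k$, so that
\begin{equation}\label{onw}
g_2(x,v)-g_1(x,u)\ge g_2(x,u/k)-g_1(x,u).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:generic}}

Fix $k>1$ and let $\e>0$ be the infimum in \eqref{prec}. By \eqref{Q}, \eqref{energy} and \eqref{onw},
\[
\e\int_Dw^2\chi^2\le\Lambda\int_Dw^2|\nabla\chi|^2.
\]
Since $w$ is bounded, truncation allows us to take $\chi=e^{-\delta|x|}$. Choosing $\Lambda\delta^2<\e$ gives $w\equiv0$. This proves
the first statement.

For the family $(f_\mu)$ we now have
\[
\uu_\mu\le\ou_\mu\le\uu_{\mu'}\le\ou_{\mu'}\qquad\text{for }\mu<\mu'.
\]
The limits in (i) are therefore monotone. By dominated convergence in \eqref{mild}, they are steady states for $f_\mu$.

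The limit of $\uu_{\mu'}$ as $\mu'\downarrow\mu$ is at least $\ou_\mu$, so it equals $\ou_\mu$ by maximality. The limit $u_*$ of
$\ou_{\mu'}$ as $\mu'\uparrow\mu$ is at most $\uu_\mu$. If $\lambda(f_\mu)\ge0$, both vanish. If $\lambda(f_\mu)<0$, a fixed test function
shows that $\lambda(f_{\mu'})<0$ for $\mu'$ near $\mu$. Then $u_*>0$, so $u_*=\uu_\mu$ by minimality. This proves (i).

The non-decreasing function $\mu'\mapsto\uu_{\mu'}(x_0)$ thus has left limit $\uu_\mu(x_0)$ and right limit $\ou_\mu(x_0)$ at $\mu$.
By (P2), these agree if and only if $\uu_\mu\equiv\ou_\mu$. This is (ii). A monotone function has at most countably many
discontinuities, which gives (iii).\qed

\subsection{Proof of Theorem~\ref{thm:hardy}}

Fix $k>1$. Take $R$ so large that the hypothesis on $g_2-g_1$ holds for $|x|\ge R$. Let $W:=\Lambda\nu^2|x|^{-2}$ for $|x|\ge R$, and
$W:=0$ otherwise. By \eqref{gap} and \eqref{onw}, we have $g_2(x,v)-g_1(x,u)\ge W+\sigma w^\ell$ on $\{w>0\}$. Hence \eqref{Q} and
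\eqref{energy} give
\[
\sigma\int_Dw^{2+\ell}\chi^2\le\int_Dw^2\chi^2G,\qquad G:=\Lambda\frac{|\nabla\chi|^2}{\chi^2}-W,
\]
where we integrate over $\{\chi>0\}$. Put $p:=1+2/\ell$. Young's inequality gives
$w^2G\le\frac\sigma2w^{2+\ell}+CG_+^p$, and so
\begin{equation}\label{young}
\int_Dw^{2+\ell}\chi^2\le C\int_{\R^d}\chi^2G_+^p.
\end{equation}

Let $N\ge1$ and $r=|x|$. We choose $\chi=1$ in $B_R$ and, for $r\ge R$,
\[
\chi=\Big(\frac Rr\Big)^{\nu}y^p,\qquad y:=\Big(1-\frac1N\log\frac rR\Big)_+.
\]
Then $G=0$ in $B_R$. For $R<r<Re^N$,
\[
G=\frac\Lambda{r^2}\Big[\Big(\nu+\frac p{Ny}\Big)^2-\nu^2\Big]\le\frac C{Nr^2y^2}.
\]
Thus $\chi^2G_+^p\le C_RN^{-p}r^{-2\nu-2p}$ there. The definition of $\nu$ gives $2\nu+2p\ge d$, so the right-hand side of
\eqref{young} is at most $C_RN^{1-p}$. Letting $N\to\infty$ shows that $w=0$ in $D\cap B_R$. Since $R$ is arbitrarily large, $w\equiv0$.

It remains to prove sharpness. Let $D=\R^d$, $L=\Delta$, $0<\theta<\nu^2$ and $H_d:=(d-2)^2/4$. Set
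\[
c:=\min\Big(\frac12,\frac{H_d-\theta}{|x|^2}\Big),\qquad f_1:=cs-s^{1+\ell},\qquad
f_2:=f_1+\min\Big(\frac12,\frac\theta{|x|^2}\Big)s.
\]
Hardy's inequality gives $\lambda(f_2)\ge0$, so $\uu[f_2]=0$. On the other hand, \cite[Theorem 4.1]{RT} provides positive bounded
solutions of $\Delta u+cu-u^{1+\ell}=0$ whenever the bounded potential $c$ equals $\gamma|x|^{-2}$ near infinity, with
$H_d-\nu^2<\gamma<H_d$. Hence $\ou[f_1]>0$.\qed

\section{Prescribing the exceptional set in dimension $d\ge7$}\label{sec:sets}

We prove Theorem~\ref{thm:sets}. If $\mathcal E$ is empty, any bounded domain will do, by Lemma~\ref{lem:energy} with $\chi\equiv1$.
So let $\mathcal E=\{\mu_1,\mu_2,\dots\}$ be non-empty, finite or infinite. We attach to a ball one cone for each $\mu_j$, and make that
cone critical exactly at $\mu=\mu_j$. Put $h:=(d-2)/2>2$ and $r=|x|$.

\subsubsection*{Step 1: the domain and the potential}

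Choose pairwise disjoint open spherical caps $\omega_j\subset\mathbb S^{d-1}$ of radius less than $\pi/2$. Let $C_j$ be the convex open
cone over $\omega_j$, and set
\[
D:=B_1\cup\bigcup_jC_j.
\]
Let $\alpha_j$ be the principal Dirichlet eigenvalue of $\omega_j$, and $\Theta_j$ its eigenfunction with $\max\Theta_j=1$. Let
$\alpha_j'$ and $\Theta_j'$ be the same objects for a slightly larger concentric cap, chosen so that
\[
0<\delta_j:=\alpha_j-\alpha_j'<(h-2)^2.
\]
Set $\gamma_j:=\alpha_j'+h^2$ and $R_j:=3+\sqrt{\gamma_j}$. Fix $c_0$ such that $c_0+\inf\mathcal E$ exceeds the principal Dirichlet
eigenvalue of $B_1$.

Define $c:=c_0$ in $B_1$ and in each $C_j\cap B_{R_j-1}$, and
\[
c:=-\mu_j+\gamma_jr^{-2}\qquad\text{in }C_j\setminus B_{R_j}.
\]
In $C_j\cap\{R_j-1\le r\le R_j\}$ we take a smooth convex combination of the two expressions. Then $c$ is smooth and bounded in $D$.
Moreover $\lambda<0$ for every $\mu\ge\inf\mathcal E$.

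Below, $\uu$ and $\ou$ are the extremal solutions of \eqref{logistic}. They are bounded by the constant supersolution
$S:=\|c\|_\infty+|\mu|$.

\subsubsection*{Step 2: non-uniqueness at $\mu=\mu_j$}

We drop the index $j$. In $U:=C_j\setminus\overline{B_R}$ the equation reads $\Delta u+\gamma r^{-2}u=u^2$. For $a\in\R$ we have
\[
(\Delta+\gamma r^{-2})(r^a\Theta)=\big((a+h)^2-\delta\big)r^{a-2}\Theta,\qquad
(\Delta+\gamma r^{-2})(r^{-h}\Theta')=0.
\]

Let $\psi:=\e(r^{-2}-R^{h-2}r^{-h})\Theta$ in $U$, and $\psi:=0$ elsewhere. For small $\e>0$ we have $0\le\psi\le S$ and, in $U$,
\[
(\Delta+\gamma r^{-2})\psi\ge\e\big((h-2)^2-\delta\big)r^{-4}\Theta\ge\psi^2.
\]
Thus $\psi$ is a weak subsolution, and $\ou\ge\psi$.

Next, $\Theta'$ has a positive minimum on $\overline\omega$. For large $M$, the function equal to $\min(S,Mr^{-h}\Theta')$ in $U$, and to
$S$ elsewhere in $D$, is a positive continuous supersolution. By Lemma~\ref{lem:ext}, $\uu\le Mr^{-h}\Theta'$ in $U$.

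Along the axis of the cone, $\ou$ is at least of order $r^{-2}$, while $\uu=O(r^{-h})$. Since $h>2$, these are two distinct positive
solutions.

\subsubsection*{Step 3: coercivity in each cone when $\mu\notin\mathcal E$}

Let $Q$ be the form \eqref{Q}, whose potential is $c+\mu-\uu$. We claim that for each $j$ there are $R\ge R_j$ and $\e>0$ such that
\begin{equation}\label{coercive}
Q(\phi)+\int\ou\,\phi^2\ge\e\int\phi^2\qquad\text{for all }\phi\in H_0^1(C_j)\text{ vanishing in }B_R.
\end{equation}
If $\mu<\mu_j$, this is clear: far out in $C_j$ the potential is at most $(\mu-\mu_j)/2<0$.

Let $\mu>\mu_j$, and put $b:=(\mu-\mu_j)/2$. Then $\ou>0$, and $c+\mu\ge2b$ in $C_j\setminus B_{R_j}$. Take $\varrho$ such that the principal
eigenvalue of $B_\varrho$ is less than $b$. The sliding argument in the proof of Lemma~\ref{lem:ext} shows that $\ou\ge b$ at the centre of every
ball of radius $\varrho$ contained in $C_j\setminus B_{R_j}$.

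Write $d_j(x):=\dist(x,\partial C_j)$, and define $r_0$ by $1/(4r_0^2)=2S$. Let $R:=R_j+\varrho$, and let $x\in C_j\setminus B_R$ satisfy
$d_j(x)\ge r_0$. Moving $x$ parallel to the axis, away from the vertex, increases $|x|$ and increases $d_j$ at a fixed positive rate. After a
bounded distance we reach the centre of one of the above balls. Harnack's inequality along this segment gives $\ou(x)\ge b'$, with $b'>0$
independent of $x$.

Hardy's inequality in a convex domain \cite{MMP} states that $\int|\nabla\phi|^2\ge\frac14\int\phi^2/d_j^2$. Since $Q\ge0$, for every
$\theta\in(0,1]$ we obtain
\[
Q(\phi)+\int\ou\phi^2\ \ge\ \theta Q(\phi)+\int\ou\phi^2\ \ge\ \int\Big(\frac\theta{4d_j^2}-\theta S+\ou\Big)\phi^2.
\]
The last bracket is at least $\theta S$ where $d_j<r_0$, and at least $b'-\theta S$ where $d_j\ge r_0$. Taking $\theta$ small proves
\eqref{coercive}.

\subsubsection*{Step 4: regularity when $\mu\notin\mathcal E$}

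Let $w:=\ou-\uu$. Lemma~\ref{lem:energy}, with $f_1=f_2$ and $k=1$, gives
\begin{equation}\label{en2}
Q(w\chi)+\int_D\ou\,w^2\chi^2=\int_Dw^2|\nabla\chi|^2.
\end{equation}
Fix $j$, and take $R$ and $\e$ from \eqref{coercive}. Let $\chi:=\min(1,(r-R)_+)e^{-\tau r}$ in $C_j$, and $\chi:=0$ elsewhere in $D$. After
truncation, \eqref{coercive} and \eqref{en2} yield
\[
\e\int w^2\chi^2\le2\tau^2\int w^2\chi^2+C,
\]
with $C$ independent of $\tau>0$. Letting $\tau\to0$ shows that $w\in L^2(C_j)$.

Now let $\chi_0(t):=\min(1,(2-t)_+)$, $N\ge1$ and $T\ge1$. Define $\chi:=1$ in $B_1$, $\chi:=\chi_0(r/T)$ in $C_j$ for $j\le N$, and
$\chi:=\chi_0(r)$ in $C_j$ for $j>N$. This function belongs to $W^{1,\infty}(D)$ and has bounded support. By \eqref{en2},
\[
\int_{B_1}\ou\,w^2\le T^{-2}\sum_{j\le N}\int_{C_j}w^2+S^2\sum_{j>N}|C_j\cap B_2|.
\]
Let $T\to\infty$, and then $N\to\infty$. The right-hand side tends to $0$ because the cones are disjoint. As $0\le w\le\ou$, we get $w=0$ in $B_1$,
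and hence in $D$ by (P2). This proves Theorem~\ref{thm:sets}.\qed

\section{Proof of the results for the evolution equation}\label{sec:evol}

We will use the auxiliary reaction
\begin{equation}\label{fhat}
\hat f(x,s):=s\,g\big(x,\max(s,\uu(x))\big).
\end{equation}
It is linear in $s$ for $s\le\uu(x)$ and equals $f$ for $s\ge\uu(x)$. It satisfies Assumption~\ref{A} with the same $K$, and $\hat f\le f$.
By \eqref{Q}, $\lambda(\hat f)\ge0$.

\subsection{Proof of Theorem~\ref{thm:LY}}

We represent $\partial_t\eta(T,x_0)$ by a quantity which is conserved on $(0,T]$. We then bound this quantity by the rate of change of an entropy.
The total change of the entropy is only $O(\log T)$, because the adjoint solution is essentially supported in a ball of volume $O(T^d)$.
Constants $C$ depend only on $d$, $\Lambda$ and $K$.

\subsubsection*{Step 1: reductions}

If $\eta_0\ge\uu$, then $\eta\ge\uu$ at all times, so $\eta$ also solves \eqref{P} with reaction $\hat f$. It is therefore enough to prove
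\eqref{upper} when $\lambda\ge0$.

For $\e\in(0,1)$ let
\[
g_\e(x,s):=\frac1\e\int_1^{1+\e}g(x,\tau s)\,d\tau,\qquad f_\e:=sg_\e.
\]
For $s>0$ we have $\partial_sf_\e=\big(f(x,(1+\e)s)-f(x,s)\big)/(\e s)$, and this tends to $g(x,0)$ as $s\downarrow0$. Thus $f_\e$ is $C^1$ in $s$ and
satisfies Assumption~\ref{A} with the same $K$. Moreover $g_\e(x,0)=g(x,0)$ and $|f_\e-f|\le2K\e$ for $s\in[0,1]$.

Replacing $f$ by $f_\e$ and $D$ by $D_n$ preserves the condition $\lambda\ge0$. By (P1) and (P2), the estimates pass to the limit. We may therefore
assume that $D$ is smooth and bounded, that $A\in C^1(\overline D)$, and that $f$ is $C^1$ in $s$.

\subsubsection*{Step 2: the entropy identity}

Fix $T\ge2$ and $x_0\in D$. Take $\psi\in C_c^\infty(D\cap B_1(x_0))$ with $\psi\ge0$ and $\int\psi=1$. Put
\[
b:=\partial_sf(x,\eta),\qquad\gamma:=g(x,\eta)-b.
\]
By \eqref{KPP}, $0\le\gamma\le2K$. Let $q$ solve the adjoint problem
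\[
-\partial_tq=Lq+bq\ \text{ in }(0,T)\times D,\qquad q=0\ \text{ on }\partial D,\qquad q(T,\cdot)=\psi.
\]
The function $\partial_t\eta$ solves $\partial_tv=Lv+bv$ with Dirichlet conditions. Hence
\begin{equation}\label{E}
E:=\int_Dq\,\partial_t\eta
\end{equation}
does not depend on $t\in(0,T]$. In particular $E=\int\psi\,\partial_t\eta(T,\cdot)$.

Define
\[
\rho:=q\eta,\qquad z:=\log\frac q\eta,
\]
and
\[
m(t):=\int_D\rho,\qquad H(t):=\int_D\rho z,\qquad J(t):=\int_D\rho|\nabla z|_A^2.
\]
On compact subintervals of $(0,T)$, both $q$ and $\eta$ belong to $W^{2,1}_p$ up to the boundary, for every $p<\infty$. By Hopf's lemma, both are
comparable to the distance to $\partial D$. Thus $z$ is bounded, and $qz$, $\eta z$ and $\sqrt\rho$ are Lipschitz in $x$ and vanish on $\partial D$.
This justifies the computations below, which hold for almost every $t$.

The equations for $\eta$ and $q$ give
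\begin{equation}\label{rho}
\partial_t\rho=qL\eta-\eta Lq+\gamma\rho.
\end{equation}
It follows that $m'=\int\gamma\rho\ge0$, and so
\[
m(t)\le\bar m:=\int\psi\,\eta(T,\cdot)\le1.
\]
Multiply \eqref{rho} by $z$ and integrate by parts. Since $\eta\nabla q-q\nabla\eta=\rho\nabla z$, we get
\[
\int z\,\partial_t\rho=J+\int\gamma\rho z.
\]
Also $\rho\,\partial_tz=\partial_t\rho-2q\,\partial_t\eta$, whose integral is $m'-2E$. Adding these two identities,
\[
H'=J-2E+\int\gamma\rho(1+z).
\]
In particular,
\begin{equation}\label{entropy}
J-2E\le H'+\int_D\gamma\rho\,(-z).
\end{equation}

\subsubsection*{Step 3: the total change of entropy}

We show that
\begin{equation}\label{total}
\int_{1/2}^{T-1}(J-2E)\,dt\le C\,\bar m\log\frac T{\bar m}.
\end{equation}
By comparison, $q(t,\cdot)\le e^{K(T-t)}P_{T-t}\psi$. Hence $q(T-1,\cdot)\le C$ and $\int q(T-1,\cdot)\le C$. Using
$\log(1/\eta)\le\log(1/\bar m)+\bar m/\eta$, we obtain
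\begin{equation}\label{Hend}
H(T-1)\le C\bar m+\bar m\log\frac1{\bar m}.
\end{equation}

For $t\le T-1$, the bound \eqref{Aronson} gives
\[
q(t,y)\le C\exp\Big(KT-\frac{(|y-x_0|-1)_+^2}{CT}\Big).
\]
So $q(t,y)\le Ce^{-|y-x_0|}$ outside a ball of radius $CT$ about $x_0$. Therefore
\begin{equation}\label{volume}
\int_D\sqrt{\min(q,1)}\le CT^d\qquad\text{for }0<t\le T-1.
\end{equation}

Let $\theta\in(0,1]$. Since $\eta\le1$, and $\log s\le\sqrt s$ for $s\ge1$, we have pointwise
\[
\rho\,(-z)\le\rho\log\frac1\theta+q\Big(\log\frac\theta q\Big)_+
\le\rho\log\frac1\theta+\sqrt{\theta\min(q,1)}.
\]
Combine this with \eqref{volume}, the identity $m'=\int\gamma\rho$, and the bounds $0\le\gamma\le2K$. We find
\begin{align*}
-H(\tfrac12)+\int_{1/2}^{T-1}\!\!\int_D\gamma\rho\,(-z)
&\le\Big(m(\tfrac12)+\int_{1/2}^{T-1}m'\Big)\log\frac1\theta+CT^{d+1}\sqrt\theta\\
&\le\bar m\log\frac1\theta+CT^{d+1}\sqrt\theta.
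\end{align*}
Choose $\sqrt\theta=\bar mT^{-d-1}$. Integrate \eqref{entropy} over $(\frac12,T-1)$, and use \eqref{Hend} and $\log(T/\bar m)\ge\log2$. This gives
\eqref{total}.

\subsubsection*{Step 4: conclusion}

The interval $(\frac12,T-1)$ has length at least $T/4$. Since $J\ge0$, \eqref{total} gives
\[
-E\le\frac CT\,\bar m\log\frac T{\bar m}.
\]

Suppose now that $\lambda\ge0$. We have
\[
|\nabla\sqrt\rho|_A^2=\tfrac14\rho|\nabla z|_A^2+\nabla q\cdot A\nabla\eta.
\]
By \eqref{E} and the equation for $\eta$,
\[
E=-\int_D\nabla q\cdot A\nabla\eta+\int_Dg(x,\eta)\rho.
\]
Since $g(x,\eta)\le g(x,0)$, it follows that
\[
\frac J4-E=\int_D|\nabla\sqrt\rho|_A^2-g(x,\eta)\rho\ \ge\ \lambda\int_D\rho\ \ge\ 0.
\]
Hence $J-2E\ge2E$, and \eqref{total} gives $E\le\frac CT\bar m\log\frac T{\bar m}$.

Finally, let $\psi$ concentrate at $x_0$. Then $E\to\partial_t\eta(T,x_0)$ and $\bar m\to\eta(T,x_0)$. This proves \eqref{lower} and
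\eqref{upper}.\qed

\subsection{Proof of Theorem~\ref{thm:entire}}

Let $\eta\not\equiv0$ be an entire solution. Apply \eqref{lower} with initial time $-T$ and let $T\to\infty$. We get $\partial_t\eta\ge0$. Hence $\eta$
converges to steady states $u_\pm$ as $t\to\pm\infty$.

If $u_-\ge\uu$, then $\eta\ge\uu$ at all times. In the same way, \eqref{upper} then gives $\partial_t\eta\le0$, and we are in case (a). This always
happens when $\lambda\ge0$.

Otherwise $\lambda<0$ and, by the minimality of $\uu$, we have $u_-\equiv0$. Suppose that $\partial_t\eta(t_0,x_0)=0$ at some point. By (P2) and the strong
maximum principle, $\partial_t\eta\equiv0$ for $t\le t_0$. Then $\eta(t_0,\cdot)=u_-\equiv0$, and so $\eta\equiv0$, a contradiction. Thus
$\partial_t\eta>0$.

We next show that $\eta\le\uu$. Let $\zeta_T$ solve \eqref{P} for $t>-T$ with the reaction $\hat f$ of \eqref{fhat}, and with
$\zeta_T(-T,\cdot)=\eta(-T,\cdot)$. Since $\hat f\le f$, we have $\zeta_T\le\eta$. By \eqref{KPP},
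\[
(\partial_t-L)(\zeta_T+\uu)=g\big(x,\max(\zeta_T,\uu)\big)\zeta_T+g(x,\uu)\uu\ \ge\ f(x,\zeta_T+\uu).
\]
So $\zeta_T+\uu$ is a supersolution, and
\[
\zeta_T\le\eta\le\zeta_T+\uu\qquad\text{for }t\ge-T.
\]
Now $\lambda(\hat f)\ge0$, so \eqref{upper} applies to $\zeta_T$. For fixed $s<t$, as $T\to\infty$,
\[
\eta(t,\cdot)\le\uu+\zeta_T(t,\cdot)\le\uu+\zeta_T(s,\cdot)+O\Big(\frac{\log T}T\Big)\le\uu+\eta(s,\cdot)+o(1).
\]
Letting $T\to\infty$ and then $s\to-\infty$ gives $\eta\le\uu$. Thus $u_+$ is a positive steady state below $\uu$, and so $u_+=\uu$. We are in case (b).

It remains to construct a solution of type (b) when $\lambda<0$. Let $\eta^\theta$ be the solution starting from the function $\theta\vp$ in the proof of
Lemma~\ref{lem:ext}, and fix $x_0\in D$. We know that $\eta^\theta$ increases to $\uu$ and that $\eta^\theta\le\theta e^{Kt}$. So for small $\theta$ there is
$t_\theta$ with $\eta^\theta(t_\theta,x_0)=\uu(x_0)/2$, and $t_\theta\to\infty$ as $\theta\to0$. Along a subsequence, $\eta^\theta(t_\theta+\cdot,\cdot)$
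converges to an entire solution equal to $\uu(x_0)/2$ at $(0,x_0)$. No steady state takes this value at $x_0$, so the limit is of type (b).\qed

\subsection{Proof of Corollary~\ref{cor:quasi}}

Let $t_n\to\infty$. By (P2), a subsequence of $\eta(t_n+\cdot,\cdot)$ converges locally uniformly, together with its time derivative, to an entire solution
$\eta_\infty$. Lemma~\ref{lem:ext} gives $\eta_\infty\ge\uu$, which excludes case (b) of Theorem~\ref{thm:entire}. So $\eta_\infty$ is a steady state, and
$\uu\le\eta_\infty\le\ou$. As the sequence $(t_n)$ was arbitrary, the first two statements follow. The last one follows from
Theorem~\ref{thm:generic}(iii).\qed

\section{Proof of the results on branching Brownian motion}\label{sec:BBM}

The reaction associated with the process is
\[
f_\mu(x,s)=\mu\beta(x)s(1-s)-\kappa(x)s,
\]
and it satisfies Assumption~\ref{A}. We use three known facts:
\begin{enumerate}
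\item $x\mapsto\Pm_x^\mu(\glSurv)$ is the maximal steady state;
\item local survival has positive probability if and only if $\lambda(f_\mu)<0$;
\item in that case, $x\mapsto\Pm^\mu_x(\locSurv)$ is the minimal positive steady state.
\end{enumerate}
The second is due to Engl\"ander and Kyprianou \cite{EK}, and the other two to Maillard and Tough \cite{MT}. See \cite[Section 6]{RT} for the statements on
general domains. In our notation,
\[
\Pm^\mu_x(\glSurv)=\ou_\mu(x),\qquad\Pm^\mu_x(\locSurv)=\uu_\mu(x).
\]

\begin{proof}[Proof of Theorem~\ref{thm:BBM}]
For $\mu<\mu'$, $k>1$ and $0\le s\le1/k$, we have
\[
g_{\mu'}(x,s)-g_\mu(x,ks)\ge(\mu'-\mu)(1-1/k)\inf\beta>0.
\]
Thus Theorem~\ref{thm:generic} applies on bounded intervals of $\mu$, which gives (i). Moreover,
\[
g_\mu(x,s/k)-g_\mu(x,s)=\mu\beta(x)(1-1/k)s,
\]
so \eqref{gap} holds with $\ell=1$. Statement (ii) is then Theorem~\ref{thm:hardy} with $\Lambda=1$ and $g_2-g_1=\kappa-\tilde\kappa$.
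\end{proof}

\end{document}
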